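\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Twins, cut vertices and symbolic arboreal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{arboreal network} on a finite set $X$ is, roughly speaking, a directed tree with leaf set $X$ that may have several roots. Once its branching vertices are labelled by symbols, it defines a \emph{symbolic arboreal map}, which sends two leaves to the label of their least common ancestor, or to a special symbol $\odot$ if they have none. Huber, Moulton and Scholz characterized these maps by one 3-point condition, two 4-point conditions, and the requirement that the pairs not sent to $\odot$ form a connected Ptolemaic graph. We give a short proof of their theorem that uses nothing beyond the definitions. It shows that the symbolic arboreal maps, and the maps satisfying these conditions, are both built from two-element maps by adding twins and gluing at a single element. The proof also gives an $O(|X|^3)$ recognition algorithm.
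\end{abstract}

\section{Introduction}

Let $X$ be a finite set with $|X|\ge 2$, let $M$ be a non-empty set of \emph{symbols}, and put $M^{\odot}=M\cup\{\odot\}$, where $\odot\notin M$. A \emph{symbolic map on $X$} is a map $d:\binom{X}{2}\to M^{\odot}$, whose values we write as $d(x,y)$. Its graph $G_d$ has vertex set $X$, with $x$ and $y$ adjacent when $d(x,y)\ne\odot$. The best known examples are the \emph{symbolic ultrametrics}, which record the labels of the least common ancestors of pairs of leaves in a labelled rooted tree. Gurvich \cite{G84} and B\"ocker and Dress \cite{BD98} described them by a 3-point and a 4-point condition.

Allowing the tree to have several roots leads to \emph{arboreal networks} \cite{HMS22} and to \emph{symbolic arboreal maps}, in which $\odot$ marks the pairs of leaves without a common ancestor. The main theorem of Huber, Moulton and Scholz \cite[Theorem 7.5]{HMS24} says that $d$ is such a map exactly when it satisfies the two conditions above and one further 4-point condition, and $G_d$ is connected and Ptolemaic. Their proof is the only one we know of. It develops alternating cycles and networks associated with edge clique covers, builds an unlabelled network from the intersections of the maximal cliques of $G_d$, and then replaces vertices of this network by labelled trees. It relies on three earlier theorems: Howorka's description of Ptolemaic graphs by forbidden subgraphs \cite{H81}, the theorem of Uehara and Uno on their laminar structure \cite{UU09}, and the characterization of symbolic ultrametrics.

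Here we prove the same theorem (Theorem~\ref{thm-main}) by induction on $|X|$, without any of these tools. The induction either deletes one of two twins or splits $X$ at a cut vertex of $G_d$. In a network, one of these steps is visible at any vertex whose children are all leaves. For a map satisfying the conditions, we find one by looking at a minimal separator of $G_d$. Ptolemy's inequality and the extra 4-point condition force such a separator to be a clique whose elements look alike from outside, and the two remaining conditions produce twins inside it unless it is a single vertex.

Several of the ingredients have classical models. Bandelt and Mulder \cite{BM86} constructed distance-hereditary graphs, and Ptolemaic graphs among them, by adding twins and pendant vertices. For unlabelled graphs, the existence of twins or a cut vertex can be read off from their work or from \cite{UU09}. Lemma~\ref{lm-path} follows from Howorka's results, although we prove it directly. Lemma~\ref{lm-sep} adapts Dirac's argument that minimal separators of chordal graphs are cliques \cite{D61}. Lemma~\ref{lm-twins} is a many-symbol form of the fact that cographs have twins \cite{CLS81}. It is implicit in \cite{BD98,G84}, and its proof follows a familiar argument on the components of the non-neighbourhood of a vertex in a cograph. In more recent work on arboreal networks, Scholz \cite{S25} relates them to distance-hereditary graphs, and Huber and St.~John \cite{HS26} use induction by leaf removal to encode them by triplets and duets.

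We proceed as follows. Section~\ref{sec-prem} fixes terminology and defines the two reductions. In Section~\ref{sec-arb} we apply them to arboreal networks, and in Section~\ref{sec-ptol} we establish two facts about Ptolemaic graphs. Section~\ref{sec-sym} contains the proof of the characterization. We finish in Section~\ref{sec-disc} with the recognition algorithm.

\section{Preliminaries}\label{sec-prem}

All graphs and digraphs are finite and simple, and our terminology for networks is that of \cite{HMS24}. In a digraph, a \emph{root} is a vertex of indegree $0$, and a \emph{leaf} is a vertex of indegree $1$ and outdegree $0$. An \emph{arboreal network on $X$} is a digraph $N$ obtained by orienting the edges of a tree, such that the vertices of outdegree $0$ are leaves and form the set $X$, each root has outdegree at least $2$, and no vertex has both indegree and outdegree $1$. To \emph{suppress} a vertex of indegree and outdegree $1$ is to replace it and its two arcs by one arc from its parent to its child. A \emph{labelled arboreal network} $(N,t)$ has in addition a label $t(v)\in M$ at each vertex $v$ of outdegree at least $2$.

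A vertex $v$ is an \emph{ancestor} of $w$ if there is a directed path, possibly of length $0$, from $v$ to $w$. A \emph{least common ancestor} of two leaves is a common ancestor none of whose children is a common ancestor. For distinct leaves $x$ and $y$, consider the path that joins them in the underlying tree. We call a vertex of this path its \emph{peak} if all arcs of the path point away from that vertex. A path has at most one peak, and a peak has outdegree at least $2$.

\begin{lemma}\label{lm-peak}
Two distinct leaves of an arboreal network have a common ancestor if and only if the path between them has a peak. The peak is then their unique least common ancestor.
\end{lemma}

\begin{proof}
A peak is a common ancestor. Conversely, take directed paths from any common ancestor $w$ to the two leaves. From their last common vertex $v$ onwards, they make up the path between the leaves, and $v$ is its peak. Thus every common ancestor $w$ is an ancestor of the peak, which gives the second statement.
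\end{proof}

We say that $(N,t)$ \emph{explains} a symbolic map $d$ if $d(x,y)$ is the label of the least common ancestor of $x$ and $y$ whenever this exists, and is $\odot$ otherwise. A symbolic map is \emph{arboreal} if some labelled arboreal network explains it. By Lemma~\ref{lm-peak}, we may work with peaks throughout. Note that two children of a root lead to two different leaves, and that the path between these has a peak. In particular, a symbolic map on a two-element set is arboreal if and only if its one value lies in $M$.

Distinct elements $x,y\in X$ are \emph{twins} of $d$ if $d(x,y)\in M$ and $d(x,z)=d(y,z)$ for all $z\in X-\{x,y\}$. For $|X|\ge 3$, we define two kinds of \emph{reduction} of $d$.
\begin{itemize}
\item A \emph{twin reduction} is given by twins $x,y$. Its only \emph{part} is the restriction of $d$ to $X-\{y\}$.
\item A \emph{cut reduction} is given by sets $X_1,X_2$ of size at least $2$ such that $X_1\cup X_2=X$, $X_1\cap X_2=\{s\}$ for some $s$, and $d(x,y)=\odot$ for all $x\in X_1-\{s\}$ and $y\in X_2-\{s\}$. Its \emph{parts} are the restrictions of $d$ to $X_1$ and to $X_2$.
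\end{itemize}
Each part is a symbolic map on at least $2$ and fewer than $|X|$ elements.

\section{Reducing arboreal networks}\label{sec-arb}

We first show that the two reductions describe arboreal maps recursively.

\begin{proposition}\label{pr-net}
A symbolic map $d$ on $X$, $|X|\ge 3$, is arboreal if and only if it has a reduction all of whose parts are arboreal.
\end{proposition}

\begin{proof}
Suppose that $d$ has such a reduction, and take disjoint labelled arboreal networks explaining its parts. For a twin reduction, replace the leaf $x$ by a vertex with label $d(x,y)$ and children $x$ and $y$. The resulting network explains $d$. For a cut reduction, merge the two copies of the leaf $s$ into one vertex $h$, and give $h$ a new child $s$. A path from $X_1-\{s\}$ to $X_2-\{s\}$ uses both arcs into $h$, so it has no peak. Every other path between leaves is an old one, possibly extended by the arc $(h,s)$. So this network explains $d$ as well.

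Conversely, let $(N,t)$ explain $d$. As $N$ is finite and acyclic, it has a non-leaf vertex $v$ all of whose children are leaves.

Assume first that $v$ has two distinct children $x$ and $y$. Then $d(x,y)=t(v)$, and the paths from any other leaf to $x$ and to $y$ differ only in their last arc. Hence $x$ and $y$ are twins. If $v$ is a root, then its children are all of $X$, so there are at least three of them. Therefore deleting $y$, and suppressing $v$ or discarding its label if necessary, leaves a labelled arboreal network. It explains the restriction of $d$ to $X-\{y\}$.

Assume now that $v$ has a single child $s$, so that it has at least two parents. Choose a parent $p$, replace the arc $(p,v)$ by an arc from $p$ to a new copy of the leaf $s$, and suppress $v$ if necessary. This splits $N$ into two labelled arboreal networks, whose leaf sets $X_1$ and $X_2$ meet in $\{s\}$. Each has a root, and hence at least two leaves, and they explain the restrictions of $d$ to $X_1$ and $X_2$. A path in $N$ from $X_1-\{s\}$ to $X_2-\{s\}$ uses two arcs into $v$, so it has no peak. Thus $X_1,X_2$ give a cut reduction.
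\end{proof}

\section{Ptolemaic graphs}\label{sec-ptol}

A connected graph with shortest path distance $d^*$ is \emph{Ptolemaic} \cite{KC65} if, for all vertices $x,y,z,u$, each of the three products
\begin{equation}\label{eq-prod}
d^*(x,y)\,d^*(z,u),\qquad d^*(x,z)\,d^*(y,u),\qquad d^*(x,u)\,d^*(y,z)
\end{equation}
is at most the sum of the other two. This is automatic when two of the four vertices coincide. We begin by checking that reductions respect this property.

\begin{lemma}\label{lm-ptol}
Given a reduction of $d$, the graph $G_d$ is connected and Ptolemaic if and only if the graph of every part is.
\end{lemma}

\begin{proof}
In a twin reduction, a walk through $y$ can be rerouted through $x$ without becoming longer, and $y$ is adjacent to $x$. In a cut reduction, a path with both ends in $X_i$ stays in $X_i$. So $G_d$ is connected if and only if the graphs of the parts are, and distances in these graphs then agree with those in $G_d$. It remains to consider four distinct vertices of $G_d$, assuming that the graphs of the parts are Ptolemaic.

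Consider a twin reduction with twins $x,y$. Exchanging $x$ and $y$ is an automorphism of $G_d$, so only quadruples $x,y,z,u$ containing both twins need checking. With $a=d^*(x,z)\ge1$ and $b=d^*(x,u)\ge1$, the products \eqref{eq-prod} are $d^*(z,u)$, $ab$ and $ab$, and we have $d^*(z,u)\le a+b\le 2ab$.

Consider a cut reduction. Here $d^*(p,q)=d^*(p,s)+d^*(s,q)$ for $p\in X_1$ and $q\in X_2$. Up to symmetry, a quadruple not lying in one part is of one of two types. If $x,y,z\in X_1$ and $u\in X_2$, then the products \eqref{eq-prod} are those for $x,y,z,s$, increased by $d^*(s,u)$ times $d^*(x,y)$, $d^*(x,z)$ and $d^*(y,z)$, respectively. The required inequalities follow by adding a multiple of the triangle inequality to those for $x,y,z,s$. If $x,y\in X_1$ and $z,u\in X_2$, let $a,b,c,e$ be the distances from $s$ to $x,y,z,u$. The last two products are $Q=(a+c)(b+e)$ and $R=(a+e)(b+c)$, and
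\[
|Q-R|=|a-b|\,|c-e|\le d^*(x,y)\,d^*(z,u)\le (a+b)(c+e)\le Q+R.\qedhere
\]
\end{proof}

The next lemma is all that we need to know about the structure of Ptolemaic graphs.

\begin{lemma}\label{lm-path}
Let $p_0,\dots,p_k$, $k\ge2$, be an induced path in a connected Ptolemaic graph, and let $x$ be a vertex off the path that is adjacent to $p_0$ and $p_k$. Then $k=2$ and $x$ is adjacent to $p_1$.
\end{lemma}

\begin{proof}
For $0<i<k$ we have $d^*(p_{i-1},p_{i+1})=2$. So, for any vertex $w$, Ptolemy's inequality for $p_{i-1},p_i,p_{i+1},w$ gives
\[
2\,d^*(w,p_i)\le d^*(w,p_{i-1})+d^*(w,p_{i+1}).
\]
Thus the sequence $d^*(w,p_i)$ is convex. For $w=p_0$ it starts with $0,1$, so $k\le d^*(p_0,p_k)\le2$. Taking $w=x$ and $i=1$ now gives $d^*(x,p_1)\le1$.
\end{proof}

\section{Symbolic maps}\label{sec-sym}

In this section we prove the characterization. The conditions from \cite{HMS24} on a symbolic map $d$ are as follows.
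\begin{itemize}
\item[(A1)] $G_d$ is connected and Ptolemaic.
\item[(A2)] There are no distinct $x,y,z$ for which $d(x,y)$, $d(x,z)$, $d(y,z)$ are three different elements of $M$.
\item[(A3)] There are no distinct $x,y,z,u$ for which $d(x,y)=d(y,z)=d(z,u)$ and $d(z,x)=d(x,u)=d(u,y)$ are two different elements of $M$.
\item[(A4)] If $x,y,z,u$ are distinct and $\{z,u\}$ is the only pair among them with value $\odot$, then $d(x,z)=d(y,z)$ and $d(x,u)=d(y,u)$.
\end{itemize}
Our aim is to show that they obey the recursion of Proposition~\ref{pr-net}.

\begin{lemma}\label{lm-parts}
Given a reduction of $d$, the map $d$ satisfies {\rm(A1)--(A4)} if and only if every part does.
\end{lemma}

\begin{proof}
Lemma~\ref{lm-ptol} deals with (A1), and (A2)--(A4) pass to restrictions. So suppose that a set $Y$ of three or four elements violates one of (A2)--(A4). We find a violation in some part.

Any two elements of $Y$ are adjacent in $G_d$ or have two common neighbours. Hence, for a cut reduction, $Y$ lies in $X_1$ or in $X_2$.

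Moreover, $Y$ does not contain a pair of twins. For (A2) this is clear. For (A3), the pairs carrying one of the two symbols form a path on four vertices, and for any two vertices of this path some third vertex is adjacent to just one of them. For (A4), the position of $\odot$ leaves $x,y$ as the only possible twins, and then (A4) would hold on $Y$. Hence, for a twin reduction, we can replace the deleted twin by the other one if it occurs in $Y$, and obtain a violation in the part.
\end{proof}

It remains to find a reduction. Call a set $S\subseteq X$ with $|S|\ge2$ a \emph{homogeneous clique} if its elements are pairwise adjacent in $G_d$, and $d(x,z)=d(y,z)$ for all $x,y\in S$ and $z\in X-S$. A \emph{separator} is a set $S\subseteq X$ such that $G_d-S$ has at least two components.

\begin{lemma}\label{lm-sep}
If $d$ satisfies {\rm(A1)} and {\rm(A4)}, then every inclusion-minimal separator $S$ with $|S|\ge2$ is a homogeneous clique.
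\end{lemma}

\begin{proof}
Let $x,y\in S$ be distinct. By minimality, $G_d-(S-\{x\})$ is connected, so $x$ has a neighbour in every component of $G_d-S$. Let $z$ be any neighbour of $x$ outside $S$, and choose a neighbour $u$ of $x$ in another component of $G_d-S$. Take a shortest path from $z$ to $u$ in the connected graph $G_d-(S-\{y\})$. It is induced, it passes through $y$, and it avoids $x$. By Lemma~\ref{lm-path}, this path is $z,y,u$, and $x$ is adjacent to $y$. Now (A4) gives $d(x,z)=d(y,z)$.

By symmetry, the same equality holds if $z\notin S$ is a neighbour of $y$. If $z$ is adjacent to neither $x$ nor $y$, then both values are $\odot$.
\end{proof}

\begin{lemma}\label{lm-twins}
If $d$ satisfies {\rm(A2)} and {\rm(A3)} and has a homogeneous clique, then $d$ has twins.
\end{lemma}

\begin{proof}
Let $S$ be a smallest homogeneous clique. If $d$ is constant on $\binom{S}{2}$, then any two elements of $S$ are twins. Suppose that it is not. Then $d$ is non-constant on the pairs of some triple in $S$, and by (A2) we can name its elements $v,p,q$ so that $d(v,p)=d(v,q)\ne d(p,q)$. Put $m=d(v,p)$. Let $H$ be the graph on $\{x\in S-\{v\}:d(v,x)=m\}$ in which $x$ and $y$ are adjacent when $d(x,y)\ne m$, and let $T$ be the vertex set of the component of $H$ containing $p$ and $q$.

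Since $2\le|T|<|S|$, the clique $T$ is not homogeneous. As $T$ is connected in $H$, there are an edge $\{x,y\}$ of $H$ inside $T$ and an element $w\in X-T$ with $d(w,x)\ne d(w,y)$. We have $w\in S$, because $S$ is homogeneous. Also, $w$ is neither $v$ nor a vertex of another component of $H$, since otherwise both values would be $m$. Hence $m'=d(v,w)$ is a symbol in $M$ different from $m$.

By (A2) for $v,w,x$ and for $v,w,y$, both $d(w,x)$ and $d(w,y)$ lie in $\{m,m'\}$. So we may assume that $d(w,x)=m'$ and $d(w,y)=m$. As $d(x,y)\ne m$, (A2) for $w,x,y$ gives $d(x,y)=m'$. Therefore
\[
d(v,w)=d(w,x)=d(x,y)=m'\quad\text{and}\quad d(x,v)=d(v,y)=d(y,w)=m,
\]
which contradicts (A3).
\end{proof}

We can now prove the theorem of Huber, Moulton and Scholz.

\begin{theorem}\label{thm-main}
A symbolic map $d:\binom{X}{2}\to M^{\odot}$ is arboreal if and only if it satisfies {\rm(A1)--(A4)}.
\end{theorem}

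\begin{proof}
We use induction on $|X|$. For $|X|=2$, both statements say that the one value of $d$ lies in $M$. So let $|X|\ge3$.

If $d$ is arboreal, then by Proposition~\ref{pr-net} it has a reduction with arboreal parts. These satisfy (A1)--(A4) by induction, and so does $d$ by Lemma~\ref{lm-parts}.

Conversely, suppose that $d$ satisfies (A1)--(A4). We claim that $d$ has a reduction. If $G_d$ is complete, then $X$ is a homogeneous clique. Otherwise there is an inclusion-minimal separator $S$, which is non-empty as $G_d$ is connected. If $|S|=1$, then $S$ is a cut vertex and gives a cut reduction. If $|S|\ge2$, then $S$ is a homogeneous clique by Lemma~\ref{lm-sep}. Whenever there is a homogeneous clique, Lemma~\ref{lm-twins} gives a twin reduction. This proves the claim. The parts of the reduction satisfy (A1)--(A4) by Lemma~\ref{lm-parts}, so they are arboreal by induction. By Proposition~\ref{pr-net}, $d$ is arboreal.
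\end{proof}

\section{Discussion}\label{sec-disc}

Two results on which the proof in \cite{HMS24} depends are special cases of the argument above. If $d$ never takes the value $\odot$, then only twin reductions occur and the network constructed is a rooted tree. This is the characterization of symbolic ultrametrics \cite{BD98,G84}. If $|M|=1$, then (A2)--(A4) are automatic, and we find that a connected graph on $X$ records which leaves share an ancestor in some arboreal network if and only if it is Ptolemaic \cite[Theorem 6.4]{HMS24}. We have not revisited the separate results of \cite{HMS24} on uniqueness and on the minimum number of roots.

In \cite[Section 8]{HMS24} it is noted that symbolic arboreal maps can be recognized in $O(|X|^4)$ time, and the authors ask for a faster method. Reductions provide one, if we count a comparison of two symbols as one step.

\begin{corollary}
In $O(|X|^3)$ time one can decide whether a symbolic map on $X$ is arboreal and, if it is, construct a labelled arboreal network that explains it.
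\end{corollary}

\begin{proof}
Put $n=|X|$, and reject if $G_d$ is disconnected. Otherwise, apply arbitrary reductions until all current parts have two elements, and reject if a larger part has no reduction. All parts have connected graphs, so this is correct by Proposition~\ref{pr-net}, Lemma~\ref{lm-parts} and Theorem~\ref{thm-main}. Each reduction lowers the sum of $|Y|-2$ over the ground sets $Y$ of the current parts by one, so there are at most $n-2$ reductions.

A cut vertex, if there is one, can be found in $O(n^2)$ time \cite{HT73}. To find twins in $O(n^2)$ time, store for each pair $x,y$ in a current part the number of other elements $z$ of that part with $d(x,z)\ne d(y,z)$. These numbers take $O(n^3)$ time to initialize and $O(n^2)$ time to update after a twin reduction. After a cut reduction at $s$, only the $O(n)$ numbers for pairs containing $s$ can change, and each is recomputed in $O(n)$ time. The network is obtained by undoing the reductions as in the proof of Proposition~\ref{pr-net}.
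\end{proof}

It is natural to ask whether the running time can be brought down to $O(|X|^2)$, the size of the input.

\end{document}
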